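\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bfa}{{\mathbf a}}
\newcommand{\bfP}{{\mathbf P}}
\newcommand{\frakC}{{\mathfrak C}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\MST}{\operatorname{MST}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The tableau formula for vexillary Schubert polynomials in type C]{A short proof of the tableau formula for vexillary Schubert polynomials in type C}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matsumura expressed the type C double Schubert polynomial of a vexillary signed permutation as a sum over flagged marked shifted tableaux, by showing that this sum is a Schur--Pfaffian. We prove his Pfaffian identity, under the same hypotheses, by one induction that removes a corner box or lowers a flag. The point is to let the flag take any value in the alphabet, and not only the circled ones. The proof uses no determinants, no lattice paths and no prior result on factorial $Q$-functions. Ivanov's unflagged formula is obtained as a special case.
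\end{abstract}

\section{Introduction}

The equivariant Schubert classes of symplectic flag varieties are represented by the double Schubert polynomials $\frakC_w(x;z|b)$ of Ikeda--Mihalcea--Naruse \cite{IMN}, which are indexed by signed permutations. Anderson--Fulton \cite{AF1,AF2,AF3} singled out the {\it vexillary} signed permutations, for which $\frakC_w$ is a Schur--Pfaffian. In type A, the vexillary polynomials are both determinants and sums over flagged tableaux (Wachs \cite{Wachs}, Chen--Li--Louck \cite{CLL}). The corresponding tableau formula in type C was found by Matsumura \cite{Mat}. The purpose of this note is to give a short proof of it.

We first recall the statements. A {\it flagged strict partition} $(\lambda,f)$ of length $r$ consists of integers $\lambda_1>\dots>\lambda_r>0$ and $f_1,\dots,f_r\geq 0$. Row $i$ of the shifted diagram of $\lambda$ occupies columns $i,\dots,i+\lambda_i-1$. We fill the diagram with {\it primed}, {\it unmarked} and {\it circled} letters
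\[
1'<1<2'<2<\cdots<1^\circ<2^\circ<\cdots,
\]
and we call the primed and circled letters {\it marked}. A filling is a {\it marked shifted tableau} if its rows and columns weakly increase, no marked letter is repeated in a row, and no unmarked letter is repeated in a column. Let $\MST(\lambda,f)$ be the set of these tableaux in which every $k^\circ$ in row $i$ has $k\leq f_i$. Put $b_{1-j}=-b_j$ for $j\geq1$. A letter in the $m$-th box of its row has the weight
\begin{equation}\label{weights}
\omega(m,k')=x_k-b_{m-1},\qquad \omega(m,k)=x_k+b_{m-1},\qquad \omega(m,k^\circ)=z_k-b_{m-k}.
\end{equation}
These are the weights of \cite{Mat}, since $m-1$ is the column index minus the row index and $-b_{m-k}=b_{k-(m-1)}$. Let $(xz|b)^T$ be the product of the weights of the entries of $T$. The {\it flagged factorial $Q$-function} is
\[
Q_{\lambda,f}(x;z|b)=\sum_{T\in\MST(\lambda,f)}(xz|b)^T .
\]
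For $f=(0,\dots,0)$ it is Ivanov's factorial $Q$-function $Q_\lambda(x|b)$ \cite{Ivanov}. The following three theorems are due to Matsumura \cite[Theorems 5.2, 4.6 and 5.3]{Mat}.

\medskip
\noindent{\bf Theorem A} (Theorem \ref{thmA}).
{\it If $w$ is a vexillary signed permutation with flagged strict partition $(\lambda,f)$, then $\frakC_w(x;z|b)=Q_{\lambda,f}(x;z|b)$.}

\medskip
\noindent{\bf Theorem B} (Theorem \ref{thmB}).
{\it Let $(\lambda,f)$ be a flagged strict partition of length $r$. Assume that
\[
\mathrm{(a)}\ \ \lambda_1-f_1\geq\dots\geq\lambda_r-f_r,\qquad\qquad \mathrm{(b)}\ \ \lambda_{r-1}>f_{r-1}\ \text{ if } r\geq 2.
\]
Then, in the notation of \S\ref{secprelim} and \S\ref{secPfdef},
\[
Q_{\lambda,f}(x;z|b)=\Pf\left[q_{\lambda_1}^{[f_1|\lambda_1-f_1-1]}\cdots q_{\lambda_r}^{[f_r|\lambda_r-f_r-1]}\right].
\]}

\noindent{\bf Theorem C} (Theorem \ref{thmC}).
{\it For every strict partition $\lambda$ of length $r$ and $f=(\lambda_1-1,\dots,\lambda_r-1)$,
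\[
Q_\lambda(x|b)=\sum_{T\in\MST(\lambda,f)}\ \prod_{k\in T}x_k\prod_{k'\in T}x_k\prod_{k^\circ\in T}b_k .
\]}

The central statement is Theorem B. The proof in \cite{Mat} expands both of its sides in Ivanov's functions. It relies on the known case $f=0$, on a sequence of one-row summation identities, and on a flagged skew Jacobi--Trudi formula that is established by lattice paths in order to match the coefficients.

Our proof needs none of these. We allow a row to be bounded by an arbitrary letter, so that the bounds can be lowered one letter at a time until no letter is left. Each step is the subtraction of two linear polynomials (Lemma \ref{lemrow}). In the tableau sum, it asks whether one box holds the largest available letter. When the box below forbids this, the corresponding Pfaffian has two equal arguments and vanishes. The resulting proof of Theorems B and C is self-contained. To pass from Theorem B to Theorem A we quote, as \cite{Mat} does, the Pfaffian formula of Anderson--Fulton, which does not involve tableaux.

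The strategy of checking that two expressions obey the same recursion in the flag is borrowed from Wachs's treatment of flagged Schur determinants \cite{Wachs}. The vanishing property in Lemma \ref{lemPf}(3) is a form of the classical anticommutation relation for $Q$-functions (cf.\ \cite{Jing}, \cite[III.8]{Mac}); we include a proof. Other routes between Pfaffians and shifted tableaux use lattice paths (Stembridge \cite{Stem}, Foley--King \cite{FK}) or branching rules for raising operators (Tamvakis \cite{Tam}).

Section \ref{secprelim} fixes notation. Section \ref{secQ} introduces the general bounds and the one-row identity. Section \ref{secPf} contains the induction and Theorem B. Theorems A and C are deduced in Section \ref{secSch}.

\section{Preliminary}\label{secprelim}

We fix $n\geq0$ and use only $x_1,\dots,x_n$, together with the alphabet
\[
\bfP=\{1'<1<\dots<n'<n<1^\circ<2^\circ<\cdots\}.
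\]
All identities will be proved for every $n$. The Pfaffians below are compatible with setting $x_n=0$, so the tableau sums equal to them are compatible too, and the identities pass to infinitely many $x$-variables in the usual inverse limit.

Let $A=\ZZ[x_1,\dots,x_n,z_1,z_2,\dots,b_1,b_2,\dots]$, and recall that $b_{1-j}=-b_j$. Rational functions of $t$ are expanded in $A((t^{-1}))$, so their exponents are bounded above. We set
\[
\Phi_k=t\prod_{j=1}^k\frac{t+x_j}{t-x_j}\quad(0\leq k\leq n),\qquad (t|z)^k=\prod_{j=1}^k(t+z_j)\quad(k\geq0).
\]
We define $(t|b)^\ell$ for all $\ell\in\ZZ$ by
\[
(t|b)^0=1,\qquad (t|b)^{\ell}=(t+b_\ell)\,(t|b)^{\ell-1}.
\]
Thus $(t|b)^\ell=\prod_{j=1}^\ell(t+b_j)$ and $(t|b)^{-\ell}=\prod_{j=1}^\ell(t-b_j)^{-1}$ for $\ell\geq0$. The functions $q_m^{[k|\ell]}$ of \cite{Mat} are the coefficients in
\begin{equation}\label{defq}
\Phi_n\cdot(t|z)^k\,(t|b)^\ell=\sum_{m\geq0}q_m^{[k|\ell]}\,t^{k+\ell+1-m},
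\end{equation}
and $q_m^{[k|\ell]}=0$ for $m<0$.

\section{Flagged factorial $Q$-functions}\label{secQ}

\subsection{Tableaux with arbitrary bounds}
We adjoin to $\bfP$ a least element $0$, which is never an entry of a tableau, and we write $0^\circ=n$. For $a\in\bfP$, let $a^-$ be its predecessor in $\bfP\cup\{0\}$, and put
\[
\tilde a=\begin{cases}a^-&\text{if $a$ is marked},\\ a&\text{if $a$ is unmarked}.\end{cases}
\]
The letters that may stand to the left of $a$ in a row are exactly those that are at most $\tilde a$.

Let $\lambda$ be a strict partition of length $r$ and $\bfa=(a_1,\dots,a_r)\in(\bfP\cup\{0\})^r$. Let $\MST(\lambda,\bfa)$ be the set of marked shifted tableaux of shape $\lambda$ whose entries in row $i$ are at most $a_i$, for each $i$. Let $Q(\lambda,\bfa)$ be the sum of their weights. The function $Q_{\lambda,f}$ is the case $a_i=f_i^\circ$.

\begin{defn}
For $1\leq i<r$, the $i$-th {\it gap} of $\bfa$ is $G_i=\{c\in\bfP : a_{i+1}<c\leq a_i\}$. The pair $(\lambda,\bfa)$ is {\it admissible} if, for all $1\leq i<r$:
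\begin{enumerate}
\item[(A1)] $G_i$ contains only marked letters, and $|G_i|\leq\lambda_i-\lambda_{i+1}$;
\item[(A2)] if $a_i=k^\circ$, then $k<\lambda_i$.
\end{enumerate}
\end{defn}

\subsection{One row case}
To a row of length $m\geq0$ with bound $a$ we attach a series $R(m,a)$:
\begin{align*}
R(m,k')&=\Phi_{k-1}\cdot(t+x_k)\,(t|b)^{m-2} &&(1\leq k\leq n),\\
R(m,k)&=\Phi_k\cdot(t|b)^{m-1}&&(0\leq k\leq n),\\
R(m,k^\circ)&=\Phi_n\cdot(t|z)^k\,(t|b)^{m-k-1}&&(k\geq0).
\end{align*}
The last two formulas agree at $0^\circ=n$. In every case the leading term of $R(m,a)$ is $t^m$.

\begin{lem}\label{lemrow}
For $m\geq1$ and $a\in\bfP$, we have $R(m,a)=R(m,a^-)+\omega(m,a)\,R(m-1,\tilde a)$.
\end{lem}
\begin{proof}
Put $S=R(m-1,\tilde a)$. The definitions give
\[
\begin{array}{c|ccc}
a&k'&k&k^\circ\\ \hline
R(m,a)/S&t+x_k&t+b_{m-1}&t+z_k\\
R(m,a^-)/S&t+b_{m-1}&t-x_k&t+b_{m-k}
\end{array}
\]
and in each column the difference is the weight \eqref{weights}.
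\end{proof}

\section{Schur--Pfaffian formula}\label{secPf}

\subsection{The Schur--Pfaffian}\label{secPfdef}
Let $\kappa(y)=\frac{1-y}{1+y}=1+2\sum_{k\geq1}(-y)^k$. For $R_1,\dots,R_r\in A((t^{-1}))$, define the multilinear expression
\begin{equation}\label{defPf}
\Pf(R_1,\dots,R_r)=\CT\ \prod_{i=1}^rR_i(t_i)\prod_{1\leq i<j\leq r}\kappa(t_i/t_j),
\end{equation}
where $\CT$ is the constant term. For $r=0$ its value is $1$. If the constant terms are taken in the order $t_r,t_{r-1},\dots,t_1$, then each step is a finite sum and multiplies the remaining factors by a polynomial in the remaining variables. So \eqref{defPf} is well defined.

When $R_i=\sum_mc^{(i)}_mt^{\alpha_i-m}$, formula \eqref{defPf} substitutes $c^{(1)}_{m_1}\cdots c^{(r)}_{m_r}$ for each monomial $t_1^{m_1}\cdots t_r^{m_r}$ of $t_1^{\alpha_1}\cdots t_r^{\alpha_r}\prod_{i<j}\kappa(t_i/t_j)$. This is the definition of the Schur--Pfaffian $\Pf[c^{(1)}_{\alpha_1}\cdots c^{(r)}_{\alpha_r}]$.

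\begin{lem}\label{lemPf}\
\begin{enumerate}
\item If $R_1\in tA[t]$, then $\Pf(R_1,\dots,R_r)=0$.
\item If $R_r$ has leading term $1$, then $\Pf(R_1,\dots,R_r)=\Pf(R_1,\dots,R_{r-1})$.
\item If $R_i=R_{i+1}\in\Phi_kA[t]$ for some $i$ and $k$, then $\Pf(R_1,\dots,R_r)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
The factors $\kappa(t_i/t_j)$ contain no negative power of $t_1$ and no positive power of $t_r$. This gives (1) and (2).

For (3), write $R=R_i$, $u=t_i$ and $v=t_{i+1}$. Omit $\kappa(u/v)$ from the product in \eqref{defPf}, and let $g(u,v)=\sum g_{j,l}u^jv^l$ be the constant term of the rest with respect to the other variables. The factors that involve $u$ or $v$ are
\[
R(u)R(v),\qquad \kappa(t_j/u)\kappa(t_j/v)\ \ (j<i),\qquad \kappa(u/t_j)\kappa(v/t_j)\ \ (j>i+1).
\]
Hence $g$ is symmetric. Its exponents are bounded above, because eliminating $t_r,\dots,t_{i+2}$ replaces the factors of the third kind by a polynomial. Therefore
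\[
\Pf(R_1,\dots,R_r)=g_{0,0}+2\sum_{l\geq1}(-1)^lg_{-l,l}=\sum_{l\in\ZZ}(-1)^lg_{-l,l}=\CT\, g(u,-u).
\]
Since $\kappa(y)\kappa(-y)=1$, the factors of the second and third kinds become $1$ at $v=-u$. So $g(u,-u)=\gamma R(u)R(-u)$ with $\gamma\in A$. Finally, if $R=\Phi_k\,p$ with $p\in A[t]$, then $R(u)R(-u)=-u^2p(u)p(-u)$, which has no constant term.
\end{proof}

\subsection{Schur--Pfaffian formula for flagged factorial $Q$-functions}
For any nonnegative integers $\lambda_1,\dots,\lambda_r$ and any bounds $\bfa$, put
\[
P(\lambda,\bfa)=\Pf\big(R(\lambda_1,a_1),\dots,R(\lambda_r,a_r)\big).
\]

\begin{thm}\label{thmgen}
If $(\lambda,\bfa)$ is admissible, then $Q(\lambda,\bfa)=P(\lambda,\bfa)$.
\end{thm}
\begin{proof}
We use induction on $\sum_i\big(\lambda_i+\#\{c\in\bfP: c\leq a_i\}\big)$. Both sides are $1$ if $r=0$. Let $r\geq1$ and $a=\max_i a_i$. If $a=0$, there are no tableaux, and $P(\lambda,\bfa)=0$ by Lemma \ref{lemPf}(1), because $R(\lambda_1,0)=t\,(t|b)^{\lambda_1-1}$.

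Suppose that $a\neq0$. Among the rows with $a_i=a$, choose
\begin{center}
{\it the last one if $a$ is marked, and the first one if $a$ is unmarked.}
\end{center}
Put $m=\lambda_i$. Let $\bfa^-$ and $\tilde\bfa$ be obtained from $\bfa$ by changing $a_i$ to $a^-$ and to $\tilde a$ respectively, and let $\mu$ be obtained from $\lambda$ by changing $\lambda_i$ to $m-1$. By Lemma \ref{lemrow} and linearity,
\begin{equation}\label{rec}
P(\lambda,\bfa)=P(\lambda,\bfa^-)+\omega(m,a)\,P(\mu,\tilde\bfa).
\end{equation}
If $m=1$, then $i=r$, and we delete the last entries of $\mu$ and $\tilde\bfa$. By Lemma \ref{lemPf}(2), this does not change $P(\mu,\tilde\bfa)$.

The pair $(\lambda,\bfa^-)$ is admissible, and so is $(\mu,\tilde\bfa)$ whenever $\mu$ is strict. Indeed, (A1) needs checking only for $G_{i-1}$ and $G_i$.
\begin{itemize}
\item If $a$ is unmarked, then $a_{i-1}<a$ by the choice of $i$, and $a_{i+1}=a$ by (A1). Both gaps are empty and stay empty.
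\item If $a$ is marked, then the new $G_{i-1}$ is contained in $\{a\}$. Also $a_{i+1}<a$ by the choice of $i$, so $G_i$ loses the letter $a$, while $\lambda_i-\lambda_{i+1}$ drops by at most one.
\end{itemize}
Condition (A2) persists because a circled bound is lowered whenever its row is shortened.

The tableaux in $\MST(\lambda,\bfa)$ whose row $i$ does not end in $a$ form the set $\MST(\lambda,\bfa^-)$. By induction their total weight is $P(\lambda,\bfa^-)$. In view of \eqref{rec}, it remains to show that the tableaux whose row $i$ ends in $a$ have total weight $\omega(m,a)P(\mu,\tilde\bfa)$.

\smallskip
{\it Case 1: $\mu$ is strict.} The last box of row $i$ is then a corner. If it holds $a$, the other entries of the row are at most $\tilde a$, so deleting it gives an element of $\MST(\mu,\tilde\bfa)$. Conversely, $a$ can be put in this corner of any element of $\MST(\mu,\tilde\bfa)$. Indeed, an entry to its left is at most $\tilde a$, and an entry above it is at most $a_{i-1}\leq a$, with $a_{i-1}<a$ when $a$ is unmarked. The total weight is thus $\omega(m,a)Q(\mu,\tilde\bfa)$, and the induction hypothesis applies.

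\smallskip
{\it Case 2: $i<r$ and $\lambda_{i+1}=m-1$.} Here $a_{i+1}=\tilde a$. We saw this above for unmarked $a$, and for marked $a$ it follows from $a\in G_i$ and $|G_i|\leq1$. Rows $i$ and $i+1$ end in the same column. An entry below $a$ would have to be at least $a$, and larger than $a$ if $a$ is unmarked, so it would exceed the bound $\tilde a$. Hence there are no tableaux to count.

On the other side, the arguments in positions $i$ and $i+1$ of $P(\mu,\tilde\bfa)$ are both $R(m-1,\tilde a)$. For $a=k'$, $k$, $k^\circ$ this series is, respectively,
\[
\Phi_{k-1}\cdot(t|b)^{m-2},\qquad \Phi_k\cdot(t|b)^{m-2},\qquad \Phi_n\cdot(t|z)^{k-1}(t|b)^{m-k-1}.
\]
The exponents are nonnegative, since $m\geq2$ and, in the last case, $k<m$ by (A2). So $P(\mu,\tilde\bfa)=0$ by Lemma \ref{lemPf}(3).
\end{proof}

\begin{thm}\label{thmB}
If $(\lambda,f)$ satisfies $\mathrm{(a)}$ and $\mathrm{(b)}$, then
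\[
Q_{\lambda,f}(x;z|b)=\Pf\big(R(\lambda_1,f_1^\circ),\dots,R(\lambda_r,f_r^\circ)\big)=\Pf\left[q_{\lambda_1}^{[f_1|\lambda_1-f_1-1]}\cdots q_{\lambda_r}^{[f_r|\lambda_r-f_r-1]}\right].
\]
\end{thm}
\begin{proof}
Take $a_i=f_i^\circ$. The gap $G_i$ consists of $\max(f_i-f_{i+1},0)$ circled letters, so (a) gives (A1). Together, (a) and (b) give (A2). The first equality is now Theorem \ref{thmgen}, and the second follows from \eqref{defq}.
\end{proof}

\begin{exm}
Let $f=(1,0)$. For $\lambda=(3,1)$, the first step of the induction is in Case 1 and reads $Q_{\lambda,f}=Q_{(3,1)}(x|b)+(z_1-b_2)Q_{(2,1)}(x|b)$. For $\lambda=(2,1)$ it is in Case 2: no tableau contains $1^\circ$, and the extra term in \eqref{rec} is $(z_1-b_1)\Pf(\Phi_n,\Phi_n)=0$.
\end{exm}

\begin{rem}
Hypotheses (a) and (b) are those of \cite[Theorem 4.6]{Mat}. In the introduction to the arXiv version of that paper, the inequalities (a) are misprinted in the reverse direction. The identity fails for $\lambda=(4,2)$, $f=(3,0)$: a tableau has at most one circled entry, while the Pfaffian contains the term $-z_1z_2z_3Q_{(2,1)}(x|b)$.
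\end{rem}

\section{Vexillary double Schubert polynomials of type C}\label{secSch}

\subsection{Vexillary signed permutations}
We write $\frakC_w(x;z|b)$ for the polynomial of \cite{IMN}, with the parameters $t_i$ of that paper replaced by $-b_i$. An {\it essential triple} consists of positive integers
\[
k_1<\dots<k_s,\qquad p_1\geq\dots\geq p_s,\qquad q_1\geq\dots\geq q_s
\]
with $k_{j+1}-k_j<(p_j-p_{j+1})+(q_j-q_{j+1})$ for $j<s$. It determines the signed permutation $w$ of least length such that $\#\{i\geq p_j: w(i)\leq-q_j\}=k_j$ for all $j$. The elements $w$ that arise in this way are called {\it vexillary} \cite{AF1,AF3}.

Put $k_0=0$ and $r=k_s$, and divide the rows into the {\it blocks} $B_j=\{i: k_{j-1}<i\leq k_j\}$. The flagged strict partition of $w$ is given by
\[
\lambda_i=p_j+q_j-1+(k_j-i),\qquad f_i=p_j-1\qquad(i\in B_j).
\]
The following result is the only one that we quote.

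\begin{thm}[Anderson--Fulton {\cite[Theorem 1(2)]{AF1}}; see also \cite{AF2}]\label{thmAF}
Let $S_j=\Phi_n\cdot(t|z)^{p_j-1}(t|b)^{q_j-1}$, and let $R_i=t^{k_j-i}S_j$ for $i\in B_j$. Then $\frakC_w(x;z|b)=\Pf(R_1,\dots,R_r)$.
\end{thm}

The variables $x,y$ of \cite{AF1} are our $z,b$. The formula is written there as the Pfaffian of the skew-symmetric matrix with entries $\Pf(R_i,R_j)$, $i<j$, with $R_{r+1}=1$ appended when $r$ is odd. This agrees with \eqref{defPf} by Schur's identity \cite{Schur}, which says that $\prod_{i<j}\kappa(t_i/t_j)$ is the Pfaffian of $(\kappa(t_i/t_j))_{i<j}$ for an even number of variables.

The flag $f$ need not satisfy (a). For instance, $(k_1,k_2)=(1,3)$, $(p_1,p_2)=(4,1)$ and $(q_1,q_2)=(1,1)$ give $\lambda=(4,2,1)$ and $f=(3,0,0)$. We therefore apply Theorem \ref{thmB} to another flag with the same tableaux.

\begin{thm}\label{thmA}
For a vexillary signed permutation $w$ with flagged strict partition $(\lambda,f)$, we have $\frakC_w(x;z|b)=Q_{\lambda,f}(x;z|b)$.
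\end{thm}
\begin{proof}
For $i\in B_j$, put $g_i=f_i+(k_j-i)$. Then $\lambda_i-g_i=q_j$, so $(\lambda,g)$ satisfies (a) and (b). All rows of $B_j$ end in the same column, so each of their entries is at most the last entry of row $k_j$. Since $g_i\geq f_i=f_{k_j}=g_{k_j}$, it follows that $\MST(\lambda,g)=\MST(\lambda,f)$.

The series $R(\lambda_i,g_i^\circ)$ is $S_j$ times a monic polynomial of degree $k_j-i$. Within each block, these series are thus obtained from the $R_i$ of Theorem \ref{thmAF} by a unitriangular transformation over $A$. They all lie in $\Phi_nA[t]$, on which $\Pf$ is alternating by Lemma \ref{lemPf}(3). Hence
\[
\frakC_w=\Pf(R_1,\dots,R_r)=\Pf\big(R(\lambda_1,g_1^\circ),\dots,R(\lambda_r,g_r^\circ)\big)=Q_{\lambda,g}=Q_{\lambda,f}.\qedhere
\]
\end{proof}

\subsection{The monomial formula for Ivanov's functions}
Theorem C was derived in \cite{Mat} from the symmetry between $\frakC_w$ and $\frakC_{w^{-1}}$. It can also be read off from Theorem \ref{thmB}.

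\begin{thm}\label{thmC}
Let $\lambda$ be a strict partition of length $r$ and $f=(\lambda_1-1,\dots,\lambda_r-1)$. Then
\[
Q_\lambda(x|b)=\sum_{T\in\MST(\lambda,f)}\ \prod_{k\in T}x_k\prod_{k'\in T}x_k\prod_{k^\circ\in T}b_k .
\]
\end{thm}
\begin{proof}
Both $f$ and the zero flag satisfy (a) and (b). We have $R(m,(m-1)^\circ)=\Phi_n\cdot(t|z)^{m-1}$ and $R(m,0^\circ)=\Phi_n\cdot(t|b)^{m-1}$, so Theorem \ref{thmB} gives $Q_{\lambda,f}(x;z|b)=Q_\lambda(x|z)$. Set $b=0$, and then rename $z$ as $b$.
\end{proof}

\end{document}
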